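\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\EL}{EL}

\begin{document}

\title[Property $(T)$ by midpoints]{A short proof of property $(T)$ for groups graded by root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ershov, Jaikin-Zapirain and Kassabov proved that the root subgroups of a group strongly graded by a regular root system $\Phi$ form a Kazhdan subset, and deduced property $(T)$ for Steinberg groups of rank at least $2$ over finitely generated rings. We give short, self-contained proofs of both theorems. An invariant vector is found by repeatedly replacing a vector with the midpoint of its projections onto the fixed spaces of two opposite Borel subgroups. This yields the lower bound $1/(4|\Phi|)$ for the Kazhdan constant of the union of the root subgroups.
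\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main result}
Rings are assumed to be associative and unital. For a reduced irreducible classical (that is, crystallographic) root system $\Phi$, let $\St_\Phi(R)$ denote the Steinberg group over a ring $R$. The elementary Chevalley group $\mathbb E_\Phi(R)$, which is $\EL_{n+1}(R)$ for $\Phi=A_n$, is a quotient of $\St_\Phi(R)$. The purpose of this paper is to give a simple proof of the following theorem of Ershov, Jaikin-Zapirain and Kassabov \cite[Theorem~1.1]{EJK}.

\begin{Theorem}\label{thm:steinberg}
Suppose that $\Phi$ is a reduced irreducible classical root system of rank at least $2$ and that $R$ is a finitely generated ring, commutative unless $\Phi$ has type $A_n$. Then $\St_\Phi(R)$ and $\mathbb E_\Phi(R)$ have property $(T)$.
\end{Theorem}

We also reprove the general result on which it rests, \cite[Theorems~1.2 and~5.1]{EJK}. The terminology is recalled in \S\S~\ref{sec:prelim}--\ref{sec:roots}.

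\begin{Theorem}\label{thm:graded}
Suppose that $\Phi$ is a regular root system, for instance an irreducible classical one of rank at least $2$. If $\{X_\alpha\}$ is a strong $\Phi$-grading of a group $G$, then $\bigcup X_\alpha$ is a Kazhdan subset of $G$, and
$$\kappa\Big(G,\bigcup X_\alpha\Big)\ge \frac1{4|\Phi|}.$$
\end{Theorem}

\begin{Remark}
The group $G$ need not be finitely generated, or even countable. The lower bound produced by the argument of \cite[\S~5]{EJK} is exponentially small in $|\Phi|$.
\end{Remark}

\subsection{Summary of earlier proofs}
Following Shalom \cite{Sh1}, one proves Theorem~\ref{thm:steinberg} in two steps: the root subgroups have relative property $(T)$, and this property passes to the whole group. In type $A$ the first step is due to Burger \cite{Bu}, Shalom \cite{Sh1} and Kassabov \cite{Ka}, in increasing generality. The second step was carried out for $\EL_n(R)$ by Shalom \cite{Sh2} and Vaserstein \cite{Va} when $R$ is commutative, and by Ershov and Jaikin-Zapirain \cite{EJ} in general.

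The proof of Theorem~\ref{thm:graded} in \cite{EJK} extends that of \cite{EJ}. It combines a spectral criterion for graphs of groups, refined to cover a boundary case, with a comparison of two Weyl graphs and a codistance estimate for nilpotent groups.

Mimura \cite{Mi1,Mi2} found a simpler way to do the second step in type $A$, based on Shalom's parallelogram argument from \cite{Sh2}. Oppenheim \cite{Op} extended this approach to strongly graded groups, and proved a fixed point theorem on uniformly convex spaces for $\St_\Phi(R)$ with $R$ commutative and $\Phi\neq B_2$. The criteria of Mimura and Oppenheim concern affine actions of finitely generated groups. They rely on ultraproducts and give no Kazhdan constants. Recently Sauer and Schesler \cite{SS} gave another proof by ultralimits for $\EL_n(R)$ with $n$ sufficiently large.

\subsection{Midpoints of opposite projections}
Let $v$ be a vector in a unitary representation of $G$, and let $r(v)$ be the largest of its distances to the fixed spaces of the Borel subgroups. Project $v$ onto the fixed spaces of two opposite Borel subgroups, and let $m$ be the midpoint of the projections. We show that
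$$r(m)^2+\|v-m\|^2\le r(v)^2,$$
and that for a suitable opposite pair $\|v-m\|$ is at least a fixed multiple of $r(v)$. Iteration then leads to an invariant vector close to $v$. No graphs, spectral criteria, affine actions or ultraproducts are involved.

The second assertion comes from comparing two opposite pairs which differ in one line of roots. It is a quantitative relative of Shalom's parallelogram argument, and adjacent Borel sets are also the basis of \cite{Op}, the closest earlier work.

The first step is shortened as well. We keep the spectral measure method of \cite{Bu,Sh1,Ka}, but a weighted norm on characters treats the integers and the other ring generators simultaneously. For type $B_2$ we replace the theorem on central extensions in \cite[\S~10]{EJK} by a short lemma on commutators.

\medskip
{\bf A remark on scope.} We use only textbook results: the spectral theorem, Schur's lemma, the fact that irreducible representations separate the elements of a $C^*$-algebra, and Chevalley's commutator formula. We do not revisit the further results of \cite{EJK} on twisted groups, expanders and the asymptotics of Kazhdan constants for finite generating sets.

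\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and prove the two estimates for fixed vectors on which Theorem~\ref{thm:graded} depends. Groups are discrete, representations are unitary, and $[g,h]=ghg^{-1}h^{-1}$.

\subsection{Property $(T)$}
Let $V$ be a representation of $G$. For a subgroup $H$, let $P_H$ be the orthogonal projection onto the space $V^H$ of $H$-fixed vectors. For $v\in V$ and $Y\subseteq G$ put
$$d_H(v)=\|v-P_Hv\|,\qquad \ell_v(Y)=\sup_{y\in Y}\|yv-v\|.$$
The closed convex hull of $Hv$ contains $P_Hv$. Indeed, $P_H$ is constant on this hull, and its unique vector of least norm is $H$-fixed. Consequently
\begin{equation}\label{eq:dl}
d_H(v)\le \ell_v(H)\le 2d_H(v).
\end{equation}

\begin{Definition}
The \emph{Kazhdan constant} $\kappa(G,S)$ is the infimum of $\ell_v(S)$ over all unit vectors $v$ in representations $V$ with $V^G=0$. If it is positive, $S$ is a \emph{Kazhdan subset}. A group with a finite Kazhdan subset has \emph{property $(T)$}.
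\end{Definition}

\subsection{Angles between fixed spaces}

\begin{Lemma}\label{lem:angles}
Let $H$ and $K$ be subgroups of a group $U$, let $V$ be a representation of $U$, and let $x\in V^H$ and $y\in V^K$.
\begin{itemize}
\item[(a)] If $U=HK$, then $d_U(x+y)\le\|x-y\|$.
\item[(b)] Suppose that $U$ is nilpotent and $U=\la H,K\ra=HLK$, where $L$ is a subgroup normalizing both $H$ and $K$. Then $d_U(x)\le\sqrt2\,\|x+y\|$.
\end{itemize}
\end{Lemma}

\begin{proof}
After projecting onto $(V^U)^\perp$ we may assume that $V^U=0$.

(a) We have $\la x,uy\ra=\la x,y\ra$ for all $u\in HK=U$. As $0=P_Uy$ lies in the closed convex hull of $Uy$, we get $x\perp y$. So $\|x+y\|=\|x-y\|$.

(b) It suffices to prove that
\begin{equation}\label{eq:45}
\|P_HP_K\|\le 1/\sqrt2,
\end{equation}
since then $\|x+y\|^2\ge\|x\|^2-\sqrt2\|x\|\|y\|+\|y\|^2\ge\|x\|^2/2$. Inequality \eqref{eq:45} is preserved by orthogonal sums. By Zorn's lemma, we only have to find in each nonzero $V$ with $V^U=0$ a nonzero subrepresentation where it holds.

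Passing to a quotient of $U$, assume that $V$ is faithful. If $U$ is abelian, then $U=HK$, and $P_HP_K=0$ by the proof of (a). Otherwise choose a non-central element $z$ in the second center of $U$. The hypotheses and \eqref{eq:45} are symmetric in $H$ and $K$, so we may assume that $c=[h,z]\ne1$ for some $h\in H$. Since $c$ is central, $W=(V^{\la c\ra})^\perp$ is a nonzero subrepresentation. For $w\in W^H$ we have
$$P_Hzw=P_Hhzw=P_Hczhw=cP_Hzw,$$
and hence $P_Hzw=0$. Thus $W^H\perp zW^H$.

Now let $w\in W^K$. Write $z^{-1}=h'lk$ with $h'\in H$, $l\in L$ and $k\in K$. The projection of $w$ onto $zW^H$ is $zP_Hz^{-1}w=zlP_Hw$. So $w$ has projections of the same length onto the orthogonal subspaces $W^H$ and $zW^H$, which gives $2\|P_Hw\|^2\le\|w\|^2$.
\end{proof}

\begin{Remark}
For groups of class two generated by two abelian subgroups, the bound \eqref{eq:45} goes back to \cite[\S~4]{EJ}. The factorization $U=HLK$ makes it independent of the class.
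\end{Remark}

\section{Root systems and gradings}\label{sec:roots}

In this section we recall the definitions from \cite[\S~4]{EJK} and prove the two facts about gradings that we need.

\begin{Definition}
A \emph{root system} is a finite nonempty set $\Phi=-\Phi$ of nonzero vectors spanning a real vector space.
\begin{itemize}
\item[(a)] $\Phi$ is \emph{regular} if each root lies in a plane containing three pairwise non-proportional roots, that is, in an irreducible subsystem of rank $2$.
\item[(b)] A \emph{Borel set} is a set $\{\alpha\in\Phi: f(\alpha)>0\}$, where $f$ is a linear functional vanishing on no root.
\item[(c)] Two distinct Borel sets are \emph{co-maximal} if no third one contains their intersection. The \emph{core} of a Borel set $D$ consists of the roots of $D$ that belong to all Borel sets co-maximal with $D$.
\end{itemize}
\end{Definition}

An irreducible classical system of rank at least $2$ is regular. Indeed, for each root $\alpha$ there is a root $\beta$ neither proportional nor orthogonal to it, and one can take $\alpha$, $\beta$ and the reflection of $\beta$ in $\alpha^\perp$.

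\begin{Definition}
A \emph{$\Phi$-grading} of $G$ is a family of subgroups $\{X_\alpha\}_{\alpha\in\Phi}$ which generate $G$ and satisfy
$$[X_\alpha,X_\beta]\subseteq\la X_\gamma:\gamma=a\alpha+b\beta\in\Phi,\ a,b\ge1\ra\qquad\text{whenever }\alpha\notin\R_{<0}\beta.$$
For $\Psi\subseteq\Phi$ put $X_\Psi=\la X_\alpha:\alpha\in\Psi\ra$. If $D$ is a Borel set, $X_D$ is a \emph{Borel subgroup}. The grading is \emph{strong} if $X_\gamma\subseteq X_{D\setminus\R\gamma}$ for every Borel set $D$ and every $\gamma$ in its core.
\end{Definition}

We abbreviate $P_{X_\Psi}$ and $d_{X_\Psi}$ to $P_\Psi$ and $d_\Psi$, and likewise for a single root. Regularity and strength will be used only through the following condition:
\begin{equation}\label{eq:star}
\text{every root $\gamma$ lies in a Borel set $D$ with $X_D=X_{D\setminus\R\gamma}$.}\tag{$*$}
\end{equation}

\begin{Lemma}\label{lem:star}
A strong grading by a regular root system satisfies \eqref{eq:star}.
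\end{Lemma}

\begin{proof}
By regularity, $\gamma=a\alpha+b\beta$ for some $a,b>0$ and linearly independent roots $\alpha,\beta$. Choose a Borel set $D$ containing $\alpha$ and $\beta$. It is enough to show that each root $\delta\in\R_{>0}\gamma$ lies in the core of $D$.

Let $D'$ be a Borel set not containing $\delta$. It also omits one of $\alpha,\beta$, say $\alpha$. Let $f$ and $f'$ define $D$ and $D'$. After a small perturbation of $f$, the numbers $(tf+(1-t)f')(\alpha)$ and $(tf+(1-t)f')(\delta)$ change sign at different values of $t\in(0,1)$. A generic $t$ between these values defines a Borel set containing $D\cap D'$ and exactly one of $\alpha,\delta$. So $D'$ is not co-maximal with $D$.
\end{proof}

The next lemma uses the usual central series of a unipotent group, as does \cite[\S~5]{EJK}.

\begin{Lemma}\label{lem:borel}
Let $\{X_\alpha\}$ be a $\Phi$-grading and $D$ a Borel set.
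\begin{itemize}
\item[(a)] $X_D$ is nilpotent, and $X_D=X_{\Psi_1}\cdots X_{\Psi_k}$ whenever $D=\Psi_1\cup\dots\cup\Psi_k$.
\item[(b)] $d_D(v)^2\le\sum_{\alpha\in D}d_\alpha(v)^2$ for every vector $v$ in a representation of $X_D$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $f$ define $D$, and number its roots so that $f(\alpha_1)\le\dots\le f(\alpha_n)$. Put $N_i=\la X_{\alpha_i},\dots,X_{\alpha_n}\ra$ and $N_{n+1}=1$. The definition of a grading gives $[X_\alpha,X_{\alpha_i}]\subseteq N_{i+1}$ for all $\alpha\in D$. Thus the $N_i$ form a central series of $X_D$, and $N_i=X_{\alpha_i}N_{i+1}$.

(a) Let $\Pi=X_{\Psi_1}\cdots X_{\Psi_k}$. The group $X_{\alpha_i}$ lies in one of the factors and is central modulo $N_{i+1}$. Hence $\Pi N_i=\Pi N_{i+1}$ for all $i$, and $X_D=\Pi N_1=\Pi$.

(b) As $N_{i+1}$ is normal, $P_{N_i}=P_{N_{i+1}}P_{\alpha_i}$. So $v-P_Dv$ is the sum of the pairwise orthogonal vectors $P_{N_{i+1}}v-P_{N_i}v=P_{N_{i+1}}(v-P_{\alpha_i}v)$.
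\end{proof}

\section{Kazhdan subsets in groups graded by root systems}\label{sec:main}

In this section we prove the following inequality. By Lemma~\ref{lem:star} and \eqref{eq:dl}, it implies Theorem~\ref{thm:graded}.

\begin{Theorem}\label{thm:distance}
Let $\{X_\alpha\}$ be a $\Phi$-grading of $G$ satisfying \eqref{eq:star}. For every vector $v$ in a representation of $G$,
$$d_G(v)\le 4|\Phi|\max_{\alpha\in\Phi}d_\alpha(v).$$
\end{Theorem}

\subsection{Estimates for midpoints}
With $B$ ranging over the Borel sets, define
$$r(v)=\max_B d_B(v),\qquad m_B(v)=\frac{P_Bv+P_{-B}v}2,\qquad \eps(v)=\max_B\|v-m_B(v)\|.$$

\begin{Claim}\label{cl:descent}
For every Borel set $B$ we have $r(m_B(v))^2+\|v-m_B(v)\|^2\le r(v)^2$.
\end{Claim}

\begin{proof}
Put $x=P_Bv$, $y=P_{-B}v$ and $m=(x+y)/2$. For any Borel set $D$, Lemma~\ref{lem:borel}(a) gives $X_D=X_{D\cap B}X_{D\cap(-B)}$. The first factor fixes $x$ and the second fixes $y$. Hence $r(m)\le\|x-y\|/2$ by Lemma~\ref{lem:angles}(a). By the parallelogram law,
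\[
\frac{\|x-y\|^2}4+\|v-m\|^2=\frac{\|v-x\|^2+\|v-y\|^2}2\le r(v)^2.\qedhere
\]
\end{proof}

\begin{Claim}\label{cl:step}
For every root $\gamma$ we have $d_\gamma(v)\le4\eps(v)$.
\end{Claim}

\begin{proof}
Choose a functional $f$ that vanishes on $\gamma$ and on no root outside $\R\gamma$. Put $\Phi_\pm=\{\alpha\in\Phi:\pm f(\alpha)>0\}$ and $\rho=\Phi\cap\R_{>0}\gamma$. Perturbing $f$ shows that
$$B=\Phi_+\cup\rho\qquad\text{and}\qquad C=\Phi_+\cup(-\rho)$$
are Borel sets. The vectors
$$x=P_Cv-P_Bv\qquad\text{and}\qquad y=P_{-C}v-P_{-B}v$$
are fixed by $X_{\Phi_+}$ and $X_{\Phi_-}$, respectively. Their sum is $2(m_C(v)-m_B(v))$, so $\|x+y\|\le4\eps(v)$.

Take $D\ni\gamma$ as in \eqref{eq:star}, and put $H=X_{D\cap\Phi_+}$, $L=X_\rho$ and $K=X_{D\cap\Phi_-}$. Then $X_D=\la H,K\ra$ by the choice of $D$, and $L$ normalizes $H$ and $K$ by the definition of a grading. By Lemma~\ref{lem:borel}(a), $X_D$ is nilpotent and equals $HLK$. So Lemma~\ref{lem:angles}(b) yields
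$$d_\gamma(x)\le d_D(x)\le4\sqrt2\,\eps(v).$$
Finally, $\gamma$ lies in both $B$ and $-C$, so $X_\gamma$ fixes $m_C(v)-x/2=(P_Bv+P_{-C}v)/2$. Therefore
\[
d_\gamma(v)\le\|v-m_C(v)\|+d_\gamma(x)/2\le(1+2\sqrt2)\,\eps(v)\le4\eps(v).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:distance}}
Let $n=|\Phi|/2$. By Lemma~\ref{lem:borel}(b) and Claim~\ref{cl:step}, every vector $w$ satisfies
\begin{equation}\label{eq:re}
r(w)\le\sqrt n\,\max_\alpha d_\alpha(w)\le4\sqrt n\,\eps(w).
\end{equation}
Put $v_0=v$, and let $v_{i+1}$ be a midpoint $m_B(v_i)$ farthest from $v_i$. Write $r_i=r(v_i)$ and $\eps_i=\eps(v_i)=\|v_i-v_{i+1}\|$. By Claim~\ref{cl:descent} and \eqref{eq:re}, we have $r_{i+1}\le r_i$ and
$$\eps_i^2\le r_i^2-r_{i+1}^2\le2r_i(r_i-r_{i+1})\le8\sqrt n\,\eps_i(r_i-r_{i+1}).$$
Hence $\sum\eps_i\le8\sqrt n\,r_0$, and the $v_i$ converge to a vector $v_\infty$. By \eqref{eq:re}, $r(v_\infty)=\lim r_i=0$, so $v_\infty$ is $G$-invariant. Thus
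\[
d_G(v)\le\|v-v_\infty\|\le8\sqrt n\,r_0\le8n\max_\alpha d_\alpha(v),
\]
as required.\qed

\section{Relative property $(T)$}\label{sec:relative}

In this section we establish two criteria for relative property $(T)$, in the following linear form. In the language of \cite{EJK}, it is the positivity of a Kazhdan ratio.

\begin{Definition}
A subset $Y$ of a group $G$ is \emph{controlled} if there are a finite set $S\subseteq G$ and a constant $C$ such that $\ell_v(Y)\le C\ell_v(S)$ for all vectors $v$ in all representations of $G$.
\end{Definition}

Finite sets are controlled. So are subsets, inverses, finite unions and finite products of controlled sets, the last because $\ell_v(YY')\le\ell_v(Y)+\ell_v(Y')$. A set controlled in a subgroup of $G$ is controlled in $G$.

\subsection{Elementary matrices acting on $R^2$}
The following result is essentially Kassabov's \cite{Ka}; see also \cite[Appendix~A]{EJK}. The device of shearing different pieces of a set by different ring generators is taken from his proof.

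\begin{Proposition}\label{prop:plane}
Let $R$ be a finitely generated ring and $\iota\colon R^2\to G$ a group homomorphism. Suppose that for each $t\in R$ there are $e_t,f_t\in G$ with
$$e_t\,\iota(a,b)\,e_t^{-1}=\iota(a+tb,b),\qquad f_t\,\iota(a,b)\,f_t^{-1}=\iota(a,b+ta)\qquad(a,b\in R).$$
Then $N=\iota(R^2)$ is controlled.
\end{Proposition}

\begin{proof}
Replacing $G$ by the normalizer of $N$, we may assume that $N$ is normal. Choose a finite generating set $T$ of $R$ containing $1$ and $5$, and let $S$ consist of $\iota(1,0)$, $\iota(0,1)$ and the $e_t,f_t$ with $t\in T$. For any $v$, the vector $w=v-P_Nv$ satisfies $\ell_v(N)\le2\|w\|$ and $\ell_w(S)\le\ell_v(S)$. So it suffices to bound $\eps=\ell_v(S)$ away from zero when $v$ is a unit vector in a representation $V$ with $V^N=0$.

Let $\widehat R=\mathrm{Hom}(R,\R/\Z)$, and write $|\cdot|$ for the distance to $0$ in $\R/\Z$. For $\chi\in\widehat R$ define $\chi_t(a)=\chi(ta)$ and
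$$\nu(\chi)=\sup\big\{5^{-k}|\chi(t_1\cdots t_k)| : k\ge0,\ t_1,\dots,t_k\in T\big\}.$$
The function $\nu$ is continuous, even and subadditive, and it vanishes only at $0$. It satisfies $\nu(\chi)=\max\{|\chi(1)|,\ \frac15\max_{t\in T}\nu(\chi_t)\}$. When $|\chi(1)|\le\frac1{10}$, the first entry is redundant, since $|\chi(1)|=\frac15|\chi(5)|\le\frac15\nu(\chi_5)$. Thus
\begin{equation}\label{eq:expand}
|\chi(1)|\le\tfrac1{10}\quad\Longrightarrow\quad\nu(\chi_t)=5\nu(\chi)\ \text{ for some }t\in T.
\end{equation}

Let $\mu$ be the spectral measure of $v$ for the action of $R^2$. As $V^N=0$, it is a probability measure on $\Omega=\widehat R^2\setminus\{0\}$. The automorphisms dual to conjugation by $e_t$ and $f_t$ are
$$\sigma_t(\chi,\psi)=(\chi,\psi+\chi_t),\qquad\tau_t(\chi,\psi)=(\chi+\psi_t,\psi).$$
For $t\in T$ they change the measure of a Borel set by at most $2\eps$, because $|\la Esv,sv\ra-\la Ev,v\ra|\le2\eps$ for any projection $E$ and any $s\in S^{\pm1}$. Moreover, $\int|e^{2\pi i\chi(1)}-1|^2d\mu\le\eps^2$ and $|e^{2\pi i/10}-1|^2>\frac13$. So the set where $|\chi(1)|>\frac1{10}$ has measure at most $3\eps^2$.

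Consider the subsets
$$A=\{\nu(\psi)>2\nu(\chi)\},\qquad A'=\{\nu(\chi)>2\nu(\psi)\},\qquad A''=\tau_1(A)$$
of $\Omega$. They are pairwise disjoint, since $\frac12\nu(\psi)<\nu(\chi+\psi)<\frac32\nu(\psi)$ on $A$. We show that for small $\eps$ each would have measure almost $\frac12$.

By \eqref{eq:expand}, after discarding a set of measure at most $3\eps^2$ we can partition $\Omega\setminus A$ into Borel sets $\Omega_t$, $t\in T$, according to the first $t$ (in a fixed order) with $\nu(\chi_t)=5\nu(\chi)$. On $\Omega_t$ we have $\nu(\psi+\chi_t)\ge3\nu(\chi)>0$, so $\sigma_t(\Omega_t)\subseteq A$. These images are disjoint, because $t$ is determined by $\chi$ and $\sigma_t$ does not change $\chi$. Hence
$$\mu(A)\ge1-\mu(A)-\eta,\qquad\text{where }\eta=3\eps^2+2|T|\eps.$$
So $\mu(A)\ge(1-\eta)/2$. The same holds for $A'$ by symmetry, and $\mu(A'')\ge\mu(A)-2\eps$. Adding up gives $1\ge\frac32(1-\eta)-2\eps$, whence $\eps\ge1/(6|T|+13)$.
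\end{proof}

\subsection{Commutators in central extensions}
The use of $V\otimes\overline V$ below goes back to Serre; see \cite[Theorem~1.7.11]{BHV}. Related results on relative property $(T)$ appear in \cite{Co}, \cite[\S~10]{EJK} and \cite{CMS}.

\begin{Lemma}\label{lem:central}
Let $Z$ be a central subgroup of $\Gamma$, and let $Y\subseteq\Gamma$ have controlled image in $\Gamma/Z$. Then the set $\{[y,y']:y,y'\in Y\}$ is controlled in $\Gamma$.
\end{Lemma}

\begin{proof}
Choose a finite $S\subseteq\Gamma$ and a constant $C$ such that $\ell_w(Y)\le C\ell_w(S)$ in all representations trivial on $Z$. Let $c=[y,y']$ with $y,y'\in Y$.

First let $v$ be a unit vector in an irreducible representation $V$. Then $Z$ acts by scalars on $V$, and so trivially on $V\otimes\overline V$. For $w=v\otimes\bar v$ and $g\in\Gamma$,
$$\min_{|\lambda|=1}\|\lambda gv-v\|^2=2-2|\la gv,v\ra|\le2-2|\la gv,v\ra|^2=\|gw-w\|^2\le4\|gv-v\|^2.$$
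Hence suitable unitary operators $\lambda y$ and $\lambda'y'$ move $v$ by at most $2C\ell_v(S)$. Their commutator is $c$, so $\|cv-v\|\le8C\ell_v(S)$. In particular,
\begin{equation}\label{eq:positive}
\|cv-v\|^2\le64C^2\sum_{s\in S}\|sv-v\|^2.
\end{equation}
Thus the element $64C^2\sum_{s\in S}(s-1)^*(s-1)-(c-1)^*(c-1)$ of the full group $C^*$-algebra is positive in every irreducible representation. The direct sum of these representations is faithful \cite[2.7.3]{Di}, so the element is positive. Therefore \eqref{eq:positive} holds in all representations.
\end{proof}

\section{Property $(T)$ for Steinberg groups}\label{sec:steinberg}

In this section $\Phi$ and $R$ are as in Theorem~\ref{thm:steinberg}. We check condition \eqref{eq:star} for $\St_\Phi(R)$ and show that its root subgroups are controlled.

\subsection{The standard grading}
The group $\St_\Phi(R)$ is generated by symbols $x_\alpha(t)$, where $\alpha\in\Phi$ and $t\in R$, subject to additivity in $t$ and Chevalley's relations
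$$[x_\alpha(t),x_\beta(u)]=\prod_{i,j\ge1,\ i\alpha+j\beta\in\Phi}x_{i\alpha+j\beta}(c_{ij}t^iu^j)\qquad(\alpha\ne\pm\beta).$$
In type $A_n$, where $R$ may be noncommutative, the nontrivial ones are read as $[x_{ij}(t),x_{jk}(u)]=x_{ik}(tu)$. The subgroups $X_\alpha=x_\alpha(R)$ form a $\Phi$-grading.

We need two facts about the integers $c_{ij}$; see \cite[\S~5.2]{Ca} or \cite[\S~33]{Hu}. First, $c_{11}=\pm(p+1)$, where $p$ is the largest integer with $\beta-p\alpha\in\Phi$. Second, let $\{\alpha,\beta\}$ be a base, with $\alpha$ long, of a subsystem of type $A_2$, $B_2$ or $G_2$, and let $q=1,2,3$ respectively. Then
\begin{equation}\label{eq:chevalley}
c(t,u):=[x_\alpha(t),x_\beta(u)]=\prod_{j=1}^q x_{\alpha+j\beta}(\pm tu^j),
\end{equation}
up to a factor from $X_{2\alpha+3\beta}$ when $q=3$. The signs do not depend on $t$ and $u$.

Every root $\gamma$ lies in such a subsystem. Its Weyl group is transitive on roots of each length, so the base can be chosen with $\gamma=\alpha+j\beta$ for some $1\le j\le q$. Let $D$ be a Borel set containing $\alpha$ and $\beta$. Setting $u=1$ in \eqref{eq:chevalley} gives $X_\gamma\subseteq X_{D\setminus\R\gamma}$. Since $\Phi$ is reduced, \eqref{eq:star} holds.

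\subsection{Root subgroups}

\begin{Proposition}\label{prop:roots}
Every root subgroup of $\St_\Phi(R)$ is controlled.
\end{Proposition}

\begin{proof}
As above, it suffices to treat one root of each length in a subsystem of rank $2$ with base $\{\alpha,\beta\}$, where $\alpha$ is long.

\medskip
\emph{Case $A_2$.} Apply Proposition~\ref{prop:plane} with
\begin{equation}\label{eq:iota}
\iota(a,b)=x_{\alpha+\beta}(a)x_\beta(b),\qquad e_t=x_\alpha(\pm t),\qquad f_t=x_{-\alpha}(\pm t)
\end{equation}
for suitable signs. For noncommutative $R$, take $\iota(a,b)=x_{ik}(a)x_{jk}(b)$, $e_t=x_{ij}(t)$ and $f_t=x_{ji}(t)$.

\medskip
In the other two cases $R$ is commutative, and we use an ideal which appears in the treatment of $G_2$ in \cite[\S~7]{EJK}. Let $T$ be a finite generating set of $R$ containing $-1$. Let $M$ be the finite set of products of distinct elements of $T$, including the empty product, and put
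$$I=\sum_{s\in T}(s^2-s)R.$$
Then $2\in I$ and $M$ spans $R/I$, so $I$ has finite index. Hence $X_\gamma$ is controlled as soon as $x_\gamma(I)$ is.

\medskip
\emph{Case $G_2$.} The long root subgroups satisfy the relations of type $A_2$, so they are controlled by the previous case. Thus $L=X_{\alpha+3\beta}X_{2\alpha+3\beta}$ is controlled, and so is $\{c(t,u):t\in R\}$ for each fixed $u$. The groups $X_{\alpha+\beta}$ and $X_{\alpha+2\beta}$ normalize $L$ and commute modulo $L$. So \eqref{eq:chevalley} gives
$$c(t,s)\,c(ts,1)^{-1}\in x_{\alpha+2\beta}\big(\pm(s^2-s)t\big)L\qquad(s\in T,\ t\in R).$$
It follows that $x_{\alpha+2\beta}(I)$ is controlled, and with it the short root subgroup $X_{\alpha+2\beta}$.

\medskip
\emph{Case $B_2$.} Write $z=x_{\alpha+2\beta}$. The long root subgroup $Z=z(R)$ is central in $\Gamma=\la X_\alpha,X_{-\alpha},X_\beta,X_{\alpha+\beta},Z\ra$. Modulo $Z$, the formulas \eqref{eq:iota} satisfy the hypotheses of Proposition~\ref{prop:plane}. So Lemma~\ref{lem:central} applies to the union of $X_\beta$, $X_{\alpha+\beta}$ and any finite subset of $\Gamma$. It shows that
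$$z(2R)=\{[x_{\alpha+\beta}(u),x_\beta(1)]:u\in R\}$$
is controlled, and that $\{c(t,u):u\in R\}$ is controlled for each fixed $t$. By \eqref{eq:chevalley},
$$c(m,su)\,c(ms,u)^{-1}=z\big(\pm(s^2-s)mu^2\big)\qquad(s\in T,\ m\in M,\ u\in R),$$
so these elements form a controlled set too.

Each monomial in $T$ has the form $mu^2$ with $m\in M$, and squaring is additive modulo $2R$. Hence each element of $I$ is congruent modulo $2R$ to a sum
$$\sum_{s\in T}\sum_{m\in M}(s^2-s)\,m\,u_{s,m}^2.$$
Therefore $z(I)$ is controlled, and so is $Z$. Finally, the short root subgroup $X_{\alpha+\beta}$ lies in the controlled set $\{c(1,u):u\in R\}Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steinberg}]
Let $G=\St_\Phi(R)$. By Theorem~\ref{thm:distance}, inequality \eqref{eq:dl} and Proposition~\ref{prop:roots}, there are a finite set $S\subseteq G$ and a constant $C$ such that
$$d_G(v)\le4|\Phi|\,\ell_v\Big(\bigcup X_\alpha\Big)\le C\ell_v(S)$$
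for all vectors $v$ in all representations of $G$. So $S$ is a finite Kazhdan subset of $G$, and its image is a finite Kazhdan subset of the quotient $\mathbb E_\Phi(R)$.
\end{proof}

\end{document}
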